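\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
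\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Semidirect Lie Bialgebras over Arbitrary Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a complex Lie bialgebra and $V$ a finite-dimensional, completely reducible $\fg$-module. We determine when $\fg$ lies in a Lie bialgebra $\fa$ acting on $V$ such that $\fa\ltimes V$ is a semidirect Lie bialgebra. Zwicknagl did this for simple $\fg$, simple $V$ and central extensions $\fa$. For semisimple $\fg$ we show that the modules so obtained are exactly the Abelian ideals of the finite-dimensional Lie bialgebras containing $\fg$, and we decide for which of them a central extension suffices. The proofs rest on a classification of the homomorphisms from coboundary reductive Lie bialgebras to Belavin--Drinfeld Lie bialgebras.
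\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$. The modules denoted by $V$ are finite-dimensional, but Lie bialgebras need not be. Let $\fa$ be a Lie bialgebra acting on $V$. Following Zwicknagl \cite{Z2}, we call a Lie bialgebra structure on $\fa\ltimes V$ \emph{semidirect} if $\fa$ is a subbialgebra and $\delta(V)\subset\fa\wedge V$. He introduced these structures as a source of equivariant quantizations of the symmetric algebra $S(V)$. In general one has to enlarge the acting Lie bialgebra to find one, and this leads to the following problem.

\begin{problem}\label{prob}
Call a module $V$ over a Lie bialgebra $\fg$ \emph{extendable} if $\fg$ is a subbialgebra of a Lie bialgebra $\fa$, and the action extends to $\fa$, in such a way that $\fa\ltimes V$ admits a semidirect structure. Find the extendable modules.
\end{problem}

The main theorem of \cite{Z2} treats the case in which $\fg$ is simple with a Belavin--Drinfeld structure, $V$ is simple and nontrivial, and $\fa=\fg\oplus\fz$ with $\fz$ central. Up to automorphisms of $\fg$, the answer is the list
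\begin{equation}\label{eq:list}
\begin{gathered}
(sl_n,\CC^n),\quad (sl_n,S^2\CC^n),\quad (sl_n,\Lambda^2\CC^n)\ (n\ge4),\quad (so_n,\CC^n)\ (n\ge5),\\
(so_{10},\CC^{16}),\quad (E_6,\CC^{27}).
\end{gathered}
\end{equation}
We solve Problem \ref{prob} for every Lie bialgebra and every completely reducible module, with no restriction on the extension.

To state the result, let $\fg=\fg_1\oplus\dots\oplus\fg_m\oplus\fz(\fg)$ be a reductive Lie algebra with simple factors $\fg_i$ and a coboundary cobracket. Every semisimple Lie bialgebra is of this kind. Each quotient $\fg_i$ is defined by a classical $r$-matrix with symmetric part $\kappa_i\Omega_i$, where $\Omega_i$ is the Casimir element of the form for which long roots have squared length $2$. We call $\kappa_i^2$ the \emph{level} of $\fg_i$. It vanishes exactly when $\fg_i$ is triangular. The \emph{support} of a module is the set of simple factors acting nontrivially on it.

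\begin{definition}\label{def:basic}
The following $\fg$-modules are called \emph{basic}. In each case $\fz(\fg)$ acts by an arbitrary character, and twists by automorphisms of the $\fg_i$ are allowed.
\begin{itemize}
\item[(B0)] A simple module whose support consists of factors of level zero.
\item[(B1)] A module from \eqref{eq:list}, supported on one factor of nonzero level.
\item[(B2)] The module $\CC^k\boxtimes\CC^n$, supported on two factors $sl_k$ and $sl_n$ of the same nonzero level.
\item[(B3)] The module $\End(\CC^n)=sl_n\oplus\CC$, $n\ge3$, supported on one factor $sl_n$ of nonzero level.
\end{itemize}
\end{definition}

\begin{maintheorem}\label{th:main}
Let $\fg$ be a Lie bialgebra and $V$ a completely reducible $\fg$-module, so that the image $\bar\fg$ of $\fg$ in $gl(V)$ is reductive. The following are equivalent.

\noindent(a) $V$ is extendable.

\noindent(b) The cobracket of $\fg$ descends to a coboundary cobracket on $\bar\fg$, and $V$ is a direct sum of basic $\bar\fg$-modules.

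If $\fg$ is reductive and coboundary, then $\fa$ can be chosen reductive, and (a) and (b) are also equivalent to the following.

\noindent(c) $V$ is isomorphic, as a $\fg$-module, to an Abelian ideal of a finite-dimensional Lie bialgebra containing $\fg$ as a subbialgebra.
\end{maintheorem}

In (c) nothing is assumed about the cobracket of the ideal, and the ideal need not have a complementary subalgebra. For semisimple $\fg$ the theorem covers all cobrackets and all finite-dimensional modules. For the Lie bialgebras considered in \cite{Z2} it reads as follows.

\begin{corollary}\label{cor:simple}
Let $\fg$ be simple with a Belavin--Drinfeld structure. If $\fg\not\cong sl_n$ for all $n\ge3$, then $V$ is extendable if and only if its nontrivial simple summands belong to \eqref{eq:list}. If $\fg=sl_n$ with $n\ge3$, the same holds except that the adjoint module may also occur, with multiplicity at most $\dim V^{\fg}$.
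\end{corollary}

Central extensions give far fewer modules. Theorem \ref{th:central} determines them for every semisimple $\fg$. In the situation of Corollary \ref{cor:simple}, they are the modules with at most \emph{two} nontrivial simple summands, both from \eqref{eq:list}. Theorem \ref{th:sub} drops the ideal condition in (c). In particular, it lists the finitely many simple modules that occur at all in finite-dimensional Lie bialgebras containing a given Belavin--Drinfeld Lie bialgebra.

Our main tool is Theorem \ref{th:hom}. It says that a semisimple subbialgebra of a Belavin--Drinfeld Lie bialgebra is embedded diagonally in the simple factors of a Levi subalgebra, with matching levels. This replaces the classification of $r$-matrix Poisson brackets in \cite{Z1}, on which \cite{Z2} relies.

The constructions of Section \ref{se:lba} adapt known ones. Semidirect structures are special cases of Majid's bosonisations and bisums \cite[Theorems 3.5 and 3.7]{Ma1}, and he already used a central element to cancel the Casimir element on $\Lambda^2V$ \cite[Proposition 4.1]{Ma1}. The $r$-matrix we use on $\fg^{\oplus N}$ is due to Lu and Mouquin \cite[Theorem 6.2]{LM}; see also \cite{RS} for $N=2$, and \cite{BGL} for the diagonal embedding. Lemma \ref{le:tri} is close to the work of Etingof and Gelaki on the Drinfeld element \cite[\S6]{EG}, and we prove it by the eigenspace method of Belavin and Drinfeld \cite{BD}. We have not found Theorem \ref{th:hom} or the classifications derived from it in the literature.

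Our results decide existence and do not enumerate all cobrackets. We do not treat modules that fail to be completely reducible, and we do not know whether finite dimensionality can be dropped in (c).

Section \ref{se:lba} constructs the semidirect structures, and Section \ref{se:hom} studies homomorphisms. The Main Theorem and the theorem on central extensions are proved in Section \ref{se:main}. Section \ref{se:sub} deals with arbitrary simple submodules, and Section \ref{se:ex} contains examples.

\section{Lie bialgebras}\label{se:lba}

This section fixes notation and provides the existence half of our results. Our general reference is \cite{ES}.

\subsection{Classical $r$-matrices and levels}

We write $x\cdot t$ for the adjoint action on tensors, $a\wedge b=a\otimes b-b\otimes a$, $\mu(a\otimes b)=[a,b]$, and $f(t)=(f\otimes f)(t)$. The \emph{left legs} of a $2$-tensor $t$ are the vectors $(1\otimes\xi)t$, where $\xi$ is a linear form. Its \emph{right legs} are the vectors $(\xi\otimes1)t$. Put
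$$[[t,t]]=[t_{12},t_{13}]+[t_{12},t_{23}]+[t_{13},t_{23}].$$
An \emph{$r$-matrix} is a tensor $r$ such that $[[r,r]]=0$ and $r+r^{op}$ is invariant. It defines the cobracket $\delta(x)=x\cdot r$. For a cobracket of this form every ideal is a coideal, so every quotient is again a Lie bialgebra.

Suppose that $p$ is skewsymmetric and that $t$ is invariant under the legs of $p$. Then
$$[t_{12},p_{13}+p_{23}]=[t_{13},p_{23}-p_{12}]=[p_{12}+p_{13},t_{23}]=0,$$
and therefore
\begin{equation}\label{eq:add}
[[p+t,p+t]]=[[p,p]]+[[t,t]].
\end{equation}

Now let $\fg$ be reductive and coboundary, so that $\delta(x)=x\cdot p$ with $p\in\Lambda^2\fg$. The element $[[p,p]]\in\Lambda^3\fg$ is invariant and has no component in $\Lambda^3\fz(\fg)$. Hence
$$[[p,p]]=-[[C,C]],\qquad C=\sum_i\kappa_i\Omega_i,$$
where the $\kappa_i^2$ are the levels. We choose the square roots so that equal levels give equal $\kappa_i$. By \eqref{eq:add}, both $p+C$ and $p-C$ are $r$-matrices defining $\delta$. The notation $p$, $C$, $\kappa_i$ is kept throughout.

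\begin{lemma}[\cite{LM,BGL}]\label{le:mixed}
Let $\fg$ be reductive and coboundary. For each $N$ there is a coboundary structure on $\fg^{\oplus N}$ for which the diagonal embedding and the $N$ projections are homomorphisms of Lie bialgebras. In particular, every copy of $\fg_i$ has level $\kappa_i^2$.
\end{lemma}

\begin{proof}
Put $\epsilon_{kl}=1$ for $k\le l$ and $\epsilon_{kl}=-1$ for $k>l$. Let $r$ be the tensor whose $(k,l)$-block is $p+\epsilon_{kl}C$. Its symmetric part is invariant. Since $[C_{12},C_{13}]=-[C_{12},C_{23}]=[C_{13},C_{23}]=[[C,C]]$, the $(k,l,n)$-block of $[[r,r]]$ is
$$[[p,p]]+(\epsilon_{kl}\epsilon_{kn}-\epsilon_{kl}\epsilon_{ln}+\epsilon_{kn}\epsilon_{ln})[[C,C]].$$
The coefficient is $1$ because $\epsilon_{kn}\in\{\epsilon_{kl},\epsilon_{ln}\}$, so $r$ is an $r$-matrix. Its diagonal blocks are $p+C$, and it differs from the diagonal image of $p$ by a tensor invariant under the diagonal.
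\end{proof}

\subsection{Doubles}

The double $D(\fb)=\fb\oplus\fb^*$ of a Lie bialgebra is a Lie algebra with $[x,\xi]=\ad^*_x\xi+(\xi\otimes1)\delta(x)$. Its canonical form is invariant and $\fb^\perp=\fb$. If $\dim\fb<\infty$, the canonical element $r\in\fb\otimes\fb^*$ is an $r$-matrix, $r+r^{op}$ is the Casimir element of the canonical form, and $\fb$ is a subbialgebra.

To handle modules that are not faithful, we use the Lie analogue of the generalized quantum double (see \cite[Chapters 7 and 8]{Ma2}).

\begin{lemma}\label{le:gendouble}
Let $f:\fg\to\fk$ be a homomorphism of Lie bialgebras with $\dim\fk<\infty$. Then $\fg\oplus\fk^*$ is a Lie bialgebra with cobracket $\delta_{\fg}\oplus(-\delta_{\fk^*})$ and with the bracket that extends those of $\fg$ and $\fk^*$ by
$$[x,\xi]=\ad^*_{f(x)}\xi+(\xi f\otimes1)\delta(x).$$
\end{lemma}

\begin{proof}
The maps $x+\xi\mapsto f(x)+\xi\in D(\fk)$ and $x+\xi\mapsto x+\xi f\in D(\fg)$ preserve brackets and are jointly injective. This gives the Jacobi identity.

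It remains to check $\delta[x,\xi]=x\cdot\delta(\xi)-\xi\cdot\delta(x)$. The components in $\Lambda^2\fg$ and $\Lambda^2\fk^*$ say that $(\xi f\otimes1)\delta$ and $\ad^*_{f(x)}$ are coderivations, which they are. Write $\delta(x)=\sum x'\otimes x''$. The $\fg\otimes\fk^*$-components of $x\cdot\delta(\xi)$ and of $\xi\cdot\delta(x)$ both send $w\in\fk$ to $-\sum\xi([f(x'),w])x''$, so they cancel.
\end{proof}

\subsection{Semidirect Lie bialgebras}

Let $\pi:\fa\to gl(V)$ be a representation of a Lie bialgebra. Every linear map $V\to\fa\wedge V$ has the form $\delta(v)=-\sum a_k\wedge B_kv$ with $\sum a_k\otimes B_k\in\fa\otimes gl(V)$. Comparing components in $\fa\otimes V$ shows that the cocycle identity for pairs $(x,v)\in\fa\times V$ is equivalent to
\begin{equation}\label{eq:DY}
(1\otimes\pi)\delta(x)=\sum\bigl([x,a_k]\otimes B_k+a_k\otimes[\pi(x),B_k]\bigr).
\end{equation}

\begin{proposition}\label{pr:exist}
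Let $\fg$ be reductive and coboundary, and let $V=V_0\oplus V_+\oplus V_-$. Suppose that $V_0$ is a sum of modules (B0), and that each of $V_+$ and $V_-$ is a direct sum of modules (B1) and (B2) with pairwise disjoint supports. Then, for some finite-dimensional central $\fz$, the Lie algebra $(\fg\oplus\fz)\ltimes V$ has a semidirect structure extending the cobracket of $\fg$.
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_e$ be the simple summands of $V_+$ and $V_-$, and put $\epsilon_j=\pm1$ if $V_j\subset V_\pm$.

We first note that $C$ acts on $\Lambda^2V_j$ by a scalar $c_j$. In case (B1) this holds because the exterior square of each module in \eqref{eq:list} is simple. In case (B2), $C$ acts as $\kappa(P_1+P_2)$ plus a scalar, where $P_1$ and $P_2$ exchange the two copies of $\CC^k$ and of $\CC^n$, respectively. On $\Lambda^2V_j$ we have $P_1P_2=-1$, so $P_1+P_2=0$.

Let $\fz$ have basis $z_1,\dots,z_e$, where $z_j$ acts as the projection onto $V_j$. Put $\fa=\fg\oplus\fz$ and $\delta(\fz)=0$. The $r$-matrices
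$$r^{(0)}=p+C,\qquad r^{(j)}=p+\epsilon_j(C-c_jz_j\otimes z_j)\quad(1\le j\le e)$$
all define the cobracket of $\fa$. For $0\le j\le e$, $v\in V_j$ and $r^{(j)}=\sum a\otimes b$, set $\delta(v)=-\sum a\wedge bv$. Then \eqref{eq:DY} holds.

The Yang--Baxter equation says that $\xi\mapsto(\xi\otimes1)r^{(j)}$ is a Lie algebra homomorphism $\fa^*\to\fa$. The bracket dual to $\delta$ is that of $\fa^*\ltimes V^*$, where $\fa^*$ acts on $V_j^*$ through this homomorphism. This gives the co-Jacobi identity.

Finally, for $v\in V_j$ and $w\in V_l$ one has
$$v\cdot\delta(w)-w\cdot\delta(v)=y-y^{op},\qquad y=\bigl(r^{(l)}+(r^{(j)})^{op}\bigr)(v\otimes w).$$
If $j=0$ or $l=0$, then $y=0$, since $\fz$ and the factors of nonzero level kill $V_0$. If $j\ne l$ are nonzero, then $y=(\epsilon_j+\epsilon_l)C(v\otimes w)=0$, since the signs are opposite or the supports are disjoint. If $j=l\ne0$, then $y-y^{op}=2\epsilon_j(C-c_j)(v\wedge w)=0$. So the cocycle identity holds for all pairs.
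\end{proof}

\section{Quasitriangular structures and homomorphisms}\label{se:hom}

Throughout this section $\fg$ is reductive and coboundary. We first reduce the study of homomorphisms out of $\fg$ to Belavin--Drinfeld targets, and then classify the homomorphisms into such targets.

\subsection{Reduction to simple Lie algebras}

\begin{proposition}\label{pr:double}
Let $\fg$ be a subbialgebra of a finite-dimensional Lie bialgebra $\fb$. Then $D(\fb)=\fs_1\oplus\dots\oplus\fs_N\oplus\fd_0$ is an orthogonal sum of ideals, where the $\fs_j$ are simple and the factors of $\fg$ of nonzero level act trivially on $\fd_0$.
\end{proposition}

We need a fact about triangular structures.

\begin{lemma}\label{le:tri}
Let $\fk$ be a semisimple Lie algebra with a skewsymmetric $r$-matrix $r$. Every homomorphism of Lie bialgebras $f:\fg\to\fk$ kills the factors of nonzero level.
\end{lemma}

\begin{proof}
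The tensor $t=r-f(p)$ is $\fg$-invariant. Let $p'=\sum_i\kappa_i\sum_{\alpha>0}F_\alpha\wedge E_\alpha$ be the standard element, formed from root vectors of the $\fg_i$ that are dual for the normalized forms. Then $[[p',p']]=[[p,p]]$. By \eqref{eq:add}, $r'=f(p')+t$ is again a skewsymmetric $r$-matrix. Let $\rho_i\in\fg_i$ be the half sum of the positive roots and put $y=f(\rho_i)$. Then $y\cdot r'=0$.

The Killing form of $\fk$ turns $r'=\sum a\otimes b$ into the skew operator $Rx=\sum(a,x)b$. It commutes with $\ad y$ and satisfies
$$[Rx,Rx']=R\bigl([Rx,x']+[x,Rx']\bigr).$$
Let $\fk^\lambda$ denote its generalized eigenspaces. By this identity, the component $\fk^\lambda\otimes\fk^{\lambda'}\to\fk^{\lambda''}$ of the bracket vanishes unless $\lambda\lambda'=\lambda''(\lambda+\lambda')$. So $\fk'=\bigoplus_{\lambda\ne0}\fk^\lambda$ is a subalgebra, and multiplication by $1/\lambda$ on $\fk^\lambda$ is an invertible derivation of it. A Lie algebra with an invertible derivation is nilpotent \cite{J}. Hence $\CC y+\fk'$ is solvable, and Lie's theorem gives $([y,\fk'],\fk')=0$. The form is nondegenerate on $\fk'$ because $R$ is skew, so $[y,\fk']=0$.

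It follows that $R\circ\ad y$ is nilpotent on $\fk$, whence
$$(\mu(r'),y)=-\tr(R\circ\ad y)=0.$$
The element $\mu(t)$ centralizes $f(\fg)$ and is therefore orthogonal to $y$. Since $\mu(p')=-4\sum_j\kappa_j\rho_j$, we obtain $\kappa_i(y,y)=0$. But $(y,y)>0$ unless $f(\fg_i)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:double}]
Let the $\fs_j$ be all the simple ideals of $D(\fb)$, and let $\fd_0$ be the centralizer of their sum. This gives an orthogonal decomposition in which $\fd_0$ has no simple ideal.

The orthogonal complement $I$ of $\rad\fd_0$ in $\fd_0$ is isomorphic to $(\fd_0/\rad\fd_0)^*$ as a module, so it is a sum of minimal ideals. A minimal ideal is simple or Abelian. Hence $I\subset\rad\fd_0$, that is, $I$ is isotropic. This means that the Casimir element maps to zero in the tensor square of $\fd_0/\rad\fd_0$, so the canonical $r$-matrix becomes skewsymmetric there. By Lemma \ref{le:tri}, the projection to $\fd_0$ of a factor of nonzero level lies in $\rad\fd_0$, and is therefore zero.
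\end{proof}

\subsection{Homomorphisms into Belavin--Drinfeld Lie bialgebras}

Let $\fs$ be a simple Lie algebra with a nondegenerate invariant form and Casimir element $\Omega$. Let $r$ be an $r$-matrix with $r+r^{op}=\Omega$. The projections of the canonical $r$-matrix to the $\fs_j$ above are examples.

By the theorem of Belavin and Drinfeld (\cite{BD}, \cite[Chapter 5]{ES}) there are
\begin{itemize}
\item a triangular decomposition $\fs=\fn_-\oplus\fh\oplus\fn_+$ with simple roots $\Delta$,
\item root vectors $E_\alpha$, $F_\alpha$ with $(E_\alpha,F_\alpha)=1$, and
\item an isometric bijection $\tau:\Delta_1\to\Delta_2$ between subsets of $\Delta$, without cycles,
\end{itemize}
such that
\begin{equation}\label{eq:BD}
r=r_0+\sum_{\alpha>0}F_\alpha\otimes E_\alpha+\sum_{\alpha\prec\beta}F_\alpha\wedge E_\beta,\qquad r_0\in\fh\otimes\fh.
\end{equation}
Here $\tau$ is extended linearly, and $\alpha\prec\beta$ means that $\alpha$ is a positive root and $\beta=\tau^k\alpha$ for some $k\ge1$.

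\begin{theorem}\label{th:hom}
For a Lie algebra homomorphism $f:\fg\to\fs$ the following are equivalent.

\noindent(a) $f$ is a homomorphism of Lie bialgebras for some $r$-matrix $r$ on $\fs$ with $r+r^{op}=\Omega$.

\noindent(b) $f(\fg)$ lies in a Levi subalgebra $\fl=\fl_1\oplus\dots\oplus\fl_e\oplus\fz(\fl)$ of a parabolic, with simple factors $\fl_j$, such that every component $f_j:\fg\to\fl_j$ is surjective and $f_j(C)=\pm\frac12\Omega_{\fl_j}$. Here $\Omega_{\fl_j}$ is the Casimir element of the restricted form.

If $r$ in (a) is written as in \eqref{eq:BD}, then $\fl$ can be chosen with two further properties.

\noindent(i) It is the standard Levi subalgebra of a subset $J\subset\Delta$, and for $\alpha\in\Delta_1$ one has $\alpha\in J$ if and only if $\tau\alpha\in J$.

\noindent(ii) Some triangular decomposition of $[\fg,\fg]$ is mapped by every $f_j$ onto the triangular decomposition that $\fl_j$ inherits from $\fs$.
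\end{theorem}

\begin{proof}
Assume (a). Replacing $\fg$ by its image, we may suppose that $\fg\subset\fs$. We put $\fg'=[\fg,\fg]$. After multiplying $r$, $\Omega$ and $p$ by a common scalar, we may also suppose that roots have positive squared length. Identify $\fh$ with $\fh^*$, and let $\rho$ be the half sum of the positive roots.

If $\alpha\prec\beta$, then $\alpha$ and $\beta$ are distinct and have the same height, so $[F_\alpha,E_\beta]=0$. Moreover $(\rho,\alpha)=(\rho,\beta)$, since $\tau$ is an isometry. Thus
\begin{equation}\label{eq:rho}
\mu(r)=-2\rho,\qquad \rho\cdot r=0.
\end{equation}

\emph{Step 1: construction of $\fl$.} Write $r=\frac12\Omega+p+t$. Then $t\in\Lambda^2\fs$ is $\fg$-invariant. By \eqref{eq:rho},
$$\rho=u+z,\qquad u=-\tfrac12\mu(p)\in\fg',\quad z=-\tfrac12\mu(t),\quad [z,\fg]=0.$$
Both $u$ and $z$ commute with the regular element $\rho$, so they lie in $\fh$. Let $\fl$ be the centralizer of $z$. It is a Levi subalgebra containing $\fg$ and $\fh$, and $\ad u=\ad\rho$ on $\fl$.

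In particular $u$ is semisimple with real eigenvalues on $\fg'$, and its centralizer $\fh'=\fg'\cap\fh$ in $\fg'$ is Abelian. So $\fh'$ is a Cartan subalgebra of $\fg'$, and
$$\fg'=(\fg'\cap\fn_-)\oplus\fh'\oplus(\fg'\cap\fn_+)$$
is a triangular decomposition for which $u$ is strictly dominant.

\emph{Step 2: every nontrivial simple $\fg'$-submodule of $\fl$ is isomorphic to some $\fg_i$.} Let $R$ and $T$ be the operators on $\fs$ obtained from $p+t$ and from $t$ by contracting the first leg with the form. Then $T$ commutes with $\fg$, and $R=T$ on $\fg^\perp$. By \eqref{eq:BD}, $R$ preserves $\fn_\pm$, and $R\mp\frac12$ is nilpotent on $\fn_\pm$.

Let $M$ be the sum of the simple $\fg'$-submodules of $\fs$ that are neither trivial nor isomorphic to some $\fg_i$. It is $T$-stable and orthogonal to $\fg$, so $R=T$ on $M$. Suppose that $W\subset M\cap\fl$ is a simple submodule. On its highest weight vector $u$ has a positive eigenvalue. So does $\rho$, and hence this vector lies in $\fn_+$. It is therefore killed by a power of $T-\frac12$, and then so is all of $W$. In the same way the lowest weight vector lies in $\fn_-$ and is killed by a power of $T+\frac12$. This is a contradiction.

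\emph{Step 3: each $f_j$ is surjective.} The element $u$ acts nontrivially on $\fl_j$, so some $\fg_i$ does. Let $\theta$ be the highest root of $\fg_i$ and $H$ its coroot. By Step 2, the largest eigenvalue of $H$ on $\fl_j$ is $2$, and the corresponding eigenspace $Y$ is the $\fh'$-weight space of weight $\theta$. Being the top piece of a grading of a simple Lie algebra, $Y$ is a simple module over the centralizer of $H$ in $\fl_j$.

This centralizer is a sum of $\fh'$-weight spaces. Those of nonzero weight kill $Y$, since they preserve $Y$ and shift weights. The one of weight zero commutes with $\rho$, so it lies in $\fh$ and is Abelian. Hence $\dim Y=1$.

By Step 2 again, $\fl_j$ is now the sum of $f_j(\fg_i)$ and a subspace centralized by $\fg_i$. So $f_j(\fg_i)$ is a nonzero ideal of $\fl_j$ and must equal $\fl_j$. Together with Step 1 this also gives (ii).

\emph{Step 4: the levels.} The tensor $z\cdot r=z\cdot t$ is $\fg$-invariant. By \eqref{eq:rho} it equals $-u\cdot r$, which lies in $\fg'\cdot(\fs\otimes\fs)$. Hence $z\cdot r=0$, and $r$ is the sum of an element $r_{\fl}\in\fl\otimes\fl$ and an element of $\fl^\perp\otimes\fl^\perp$.

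The $\fl^{\otimes3}$-component of $[[r,r]]$ is $[[r_{\fl},r_{\fl}]]$, so $r_{\fl}$ is an $r$-matrix on $\fl$. Taking $\fl\otimes\fl$-components in $x\cdot r=x\cdot p$ gives $x\cdot r_{\fl}=x\cdot p$ for $x\in\fg$. Now $f_j$ is onto, and $\Lambda^2\fl_j$ has no invariants. So the projection of $r_{\fl}$ to $\fl_j$ is $f_j(p)+\frac12\Omega_{\fl_j}$. As $f_j(p)+f_j(C)$ is an $r$-matrix too, \eqref{eq:add} gives $f_j(C)=\pm\frac12\Omega_{\fl_j}$.

\emph{Step 5: property (i).} Let $\rho_{\fl}$ be the half sum of the positive roots of $\fl$. As in \eqref{eq:rho} we have $\mu(r_{\fl})=-2\rho_{\fl}$. Since $r_{\fl}-p$ is $\fg$-invariant, the element $\rho_{\fl}-u$ of $[\fl,\fl]$ centralizes $\fg$. It vanishes by Step 3.

So $\rho-\rho_{\fl}=z$, and every simple root $\beta$ of $\fl$ satisfies $(\rho,\beta^\vee)=1$. This forces $\beta\in\Delta$. Thus $\fl$ is standard, with $J=\{\alpha\in\Delta:(z,\alpha)=0\}$. Finally, $z\cdot r=0$ gives $(z,\alpha)=(z,\tau\alpha)$ for $\alpha\in\Delta_1$. We have proved (b), (i) and (ii).

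Conversely, assume (b). Let $F:\fg^{\oplus(e+1)}\to\fl$ be given by $f_j$ on the $j$-th copy and by the central component of $f$ on the last copy. Its restriction to the diagonal is $f$. Let $P$ be the skewsymmetric part of the $r$-matrix of Lemma \ref{le:mixed}. Then
$$[[F(P),F(P)]]=-\tfrac14\sum_j[[\Omega_{\fl_j},\Omega_{\fl_j}]].$$
Choose positive roots for which $\fl$ is standard. The standard $r$-matrix of $\fs$ is $\frac12\Omega+p_{\fl}+t$, where $p_{\fl}$ and $t$ are the sums of $\frac12F_\alpha\wedge E_\alpha$ over the positive roots inside and outside $\fl$. The tensor $t$ is $\fl$-invariant, and $[[p_{\fl},p_{\fl}]]=[[F(P),F(P)]]$. By \eqref{eq:add}, $\frac12\Omega+F(P)+t$ is an $r$-matrix, and by Lemma \ref{le:mixed} it satisfies (a).
\end{proof}

\subsection{Degeneration to the Levi subalgebra}\label{ss:deg}

Let $\fg\subset\fs$ be a subbialgebra, and choose $\fl$ as in Theorem \ref{th:hom}, with (i) and (ii). Note that $\fz(\fg)\subset\fz(\fl)$, so $\fs$ is a completely reducible $\fg$-module. Let $\fs=\bigoplus_\nu\fs_\nu$ be the weight decomposition under $\fz(\fl)$, with $\fs_0=\fl$. For $\nu\ne0$ the space $\fs_\nu$ lies in $\fn_+$ or in $\fn_-$, and it is a simple $\fl$-module by a theorem of Kostant \cite{Ko}. Let $\fl^\nu$ be the sum of the $\fl_j$ acting nontrivially on $\fs_\nu$.

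The pairs $(\fl^\nu,\fs_\nu)$ have a standard description (see for example \cite{Pa}). The reductive subalgebra $\bigoplus_{k\in\ZZ}\fs_{k\nu}$ has base $J\cup\{\gamma\}$, where $\gamma$ is the lowest weight of $\fs_\nu$. Thus $\fl^\nu$ arises by deleting the node $\gamma$ from a connected Dynkin diagram, and $\fs_\nu$ is the degree one part of the corresponding grading.

\begin{lemma}\label{le:extreme}
Let $\nu\ne0$. A $\fg$-submodule of $\fs_\nu$ contains the highest weight vector for $\fl$ if and only if it contains the lowest one. A nonzero $\fg$-submodule that is stable under $\fl^\nu\cap\fn_+$ or under $\fl^\nu\cap\fn_-$ equals $\fs_\nu$.
\end{lemma}

\begin{proof}
By (ii), a representative of the longest element of the Weyl group of $[\fg,\fg]$ exchanges $\fl\cap\fn_+$ and $\fl\cap\fn_-$. So it exchanges the two extreme weight lines of $\fs_\nu$, while preserving every $\fg$-submodule. This proves the first assertion.

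A nonzero submodule stable under $\fl^\nu\cap\fn_+$ contains the highest weight vector. It then contains the lowest one, which generates $\fs_\nu$ under $\fl^\nu\cap\fn_+$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{le:abelian}
If $\nu\ne0$ and $[\fs_\nu,\fs_\nu]=0$, then $\fs_\nu$ is a direct sum of basic $\fg$-modules.
\end{lemma}

\begin{proof}
Here $\fs_\nu$ is the Abelian nilradical of a parabolic subalgebra of a simple Lie algebra. By the classical list of these, there are three possibilities.
\begin{itemize}
\item $\fl^\nu=0$ and $\dim\fs_\nu=1$. We obtain (B0).
\item $(\fl^\nu,\fs_\nu)$ belongs to \eqref{eq:list}. By Theorem \ref{th:hom} we obtain (B1).
\item The diagram has type $A$, and $\fs_\nu=\CC^k\boxtimes\CC^n$ over $\fl^\nu=sl_k\oplus sl_n$, up to automorphisms of the factors.
\end{itemize}
In the last case all roots of $\fl^\nu$ have the same length. If its two factors are the images of different factors of $\fg$, these have the same nonzero level by Theorem \ref{th:hom}, and we obtain (B2). Otherwise $k=n$, and $\fs_\nu$ restricts to $S^2\CC^n\oplus\Lambda^2\CC^n$, to the dual of this module, or to $\End(\CC^n)$. Each of these is a sum of basic modules.
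\end{proof}

\begin{lemma}\label{le:deg}
To every $\fg$-submodule $U\subset\fs$ one can assign an isomorphic submodule $U^\circ=\bigoplus_\nu(U^\circ\cap\fs_\nu)$ with the following properties. The assignment fixes $\fg$, preserves inclusions, and satisfies $[U_1^\circ,U_2^\circ]\subset[U_1,U_2]^\circ$. If $U$ is a subbialgebra for $r$, then $U^\circ$ is a subbialgebra for
$$r^\circ=r_{\fl}+\sum_{\alpha>0,\ \alpha\notin\ZZ J}F_\alpha\otimes E_\alpha.$$
\end{lemma}

\begin{proof}
Choose an integral linear form $n$ on the root lattice that vanishes on $J$ and satisfies $n(\tau\alpha)>n(\alpha)$ for $\alpha\in\Delta_1\setminus J$. This is possible by (i), because $\tau$ has no cycles. The inequalities are strict, so we may also require that $n$ separates the finitely many weights $\nu$.

Let $\sigma_c$ be the automorphism of $\fs$ that fixes $\fh$ and multiplies the root space of $\alpha$ by $c^{n(\alpha)}$. It fixes $\fl$ pointwise, and by \eqref{eq:BD} we have $\sigma_c(r)\to r^\circ$ as $c\to0$. Define $U^\circ=\lim_{c\to0}\sigma_c(U)$ in the Grassmannian. This is the span of the lowest homogeneous components of the elements of $U$. It is the associated graded module of a $\fg$-stable filtration of $U$, so $U^\circ\cong U$. The remaining assertions follow because the conditions involved are closed.
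\end{proof}

\section{Abelian ideals and semidirect Lie bialgebras}\label{se:main}

We now prove the classification results, starting with Abelian ideals.

\subsection{Abelian ideals}

\begin{theorem}\label{th:ideal}
Let $\fg$ be a coboundary reductive subbialgebra of a finite-dimensional Lie bialgebra $\fb$. Let $V$ be an Abelian ideal of $\fb$ that is completely reducible over $\fg$. Then $V$ is a direct sum of basic modules.
\end{theorem}

\begin{proof}
Decompose $D(\fb)$ as in Proposition \ref{pr:double}, and consider the ideals
\begin{equation}\label{eq:filt}
V^{j}=V\cap(\fs_{j+1}\oplus\dots\oplus\fs_N\oplus\fd_0),\qquad 0\le j\le N,
\end{equation}
of $\fb$. The module $V^N$ is a sum of modules (B0). The projection $\pr_j$ to $\fs_j$ is a homomorphism of Lie bialgebras, and it identifies $V^{j-1}/V^j$ with an Abelian ideal of $\pr_j(\fb)$. Since $V$ is completely reducible, we may therefore assume that $\fg\subset\fb\subset\fs$ are subbialgebras, with $\fs$ as in Section \ref{ss:deg}.

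By Lemma \ref{le:deg} we may further assume that $r=r^\circ$, $\fb=\bigoplus\fb_\nu$ and $V=\bigoplus V_\nu$, where $\fb_\nu$ and $V_\nu$ lie in $\fs_\nu$.

The projection of $V\cap\fl$ to $\fl_j$ is Abelian, and it is an ideal because $f_j$ is onto. So $V\cap\fl\subset\fz(\fl)$, and $V\cap\fl$ is a trivial module. By Lemma \ref{le:abelian}, it remains to show that $V_\nu=\fs_\nu$ whenever $\nu\ne0$ and $V_\nu\ne0$.

Put $q=r_{\fl}$ if $\fs_\nu\subset\fn_-$, and $q=-r_{\fl}^{op}$ if $\fs_\nu\subset\fn_+$. For $v\in\fs_\nu$, the component of $\delta(v)$ in $\fl\otimes\fs_\nu$ is $(1\otimes\ad v)q$. This follows from $\delta(v)=v\cdot r^\circ$ in the first case and from $\delta(v)=-v\cdot(r^\circ)^{op}$ in the second. Hence
\begin{equation}\label{eq:legs}
(1\otimes\ad v)q\in\fb_0\otimes\fb_\nu\qquad\text{for all }v\in\fb_\nu.
\end{equation}

Let $\bar q$ and $\bar\fb_0$ be the images of $q$ and $\fb_0$ under the projection $\fl\to\fl^\nu$. The kernel of this projection acts on $\fs_\nu$ by scalars. By \eqref{eq:BD}, $\bar q$ has components only in $\fh\otimes\fh$, $\fn_-\otimes\fn_+$ and $\fn_+\otimes\fn_-$. Up to sign, one of the last two is unitriangular in the root vectors of $\fl^\nu$. So the left legs of $\bar q$ contain one of the subalgebras $\fl^\nu\cap\fn_\pm$, and the right legs contain the other.

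By \eqref{eq:legs}, the nonzero $\fg$-module $\fb_\nu$ is stable under the right legs of $\bar q$. Lemma \ref{le:extreme} gives $\fb_\nu=\fs_\nu$.

Now let $\xi\in\fl^*$ vanish on $\fb_0$. By \eqref{eq:legs}, the element $(\xi\otimes1)q$ kills $\fs_\nu$, so its $\fl^\nu$-component is zero. This shows that the left legs of $\bar q$ lie in $\bar\fb_0$. Since $V$ is an ideal, $V_\nu$ is stable under $\bar\fb_0$. A second application of Lemma \ref{le:extreme} gives $V_\nu=\fs_\nu$.
\end{proof}

\subsection{Proof of the Main Theorem}

\emph{(a) implies (b).} Let $\fa\ltimes V$ be semidirect, with $\fg\subset\fa$ and representation $\pi$. By \eqref{eq:DY},
$$(\pi\otimes\pi)\delta(x)=\pi(x)\cdot r_V,\qquad r_V=\sum\pi(a_k)\otimes B_k\in gl(V)^{\otimes2}.$$
So the ideal $\ker\pi$ of $\fa\ltimes V$ is a coideal. The quotient $\pi(\fa)\ltimes V$ is a finite-dimensional Lie bialgebra. It contains $\bar\fg$ as a subbialgebra, with cobracket $x\mapsto x\cdot r_V$.

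The $\bar\fg$-module $gl(V)^{\otimes2}$ is completely reducible because $V$ is. Applying an equivariant projection onto $\Lambda^2\bar\fg$ to $r_V$ shows that $\bar\fg$ is coboundary. Theorem \ref{th:ideal} now gives (b).

\emph{The case of a coboundary reductive $\fg$.} Levels do not change in quotients, so (b) says that $V$ is a direct sum of basic $\fg$-modules. Thus (c) implies (b) by Theorem \ref{th:ideal}.

Conversely, let $V=U_1\oplus\dots\oplus U_M$ with all $U_k$ basic. Give $\fg^{\oplus2M}$ the structure of Lemma \ref{le:mixed}. If $U_k$ has type (B0), (B1) or (B2), let $\fg^{\oplus2M}$ act on it through the copy of $\fg$ numbered $2k$. If $U_k=\CC^n\otimes(\CC^n)^*$ has type (B3), let the factors $sl_n$ of the copies $2k-1$ and $2k$ act on $\CC^n$ and on $(\CC^n)^*$, respectively, and let the center of the copy $2k$ act by the given character.

This action restricts to the original one on the diagonal. Over $\fg^{\oplus2M}$ the $U_k$ have types (B0), (B1) or (B2), and their supports are pairwise disjoint. Proposition \ref{pr:exist} gives a semidirect structure on $(\fg^{\oplus2M}\oplus\fz)\ltimes V$. So (b) implies both (a), with $\fa$ reductive, and (c).

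\emph{(b) implies (a) in general.} Duals of basic modules are basic. By the case just treated, there is a finite-dimensional semidirect Lie bialgebra $\fk=\bar\fa\ltimes V^*$ with $\bar\fg\subset\bar\fa$. Apply Lemma \ref{le:gendouble} to the homomorphism $\fg\to\bar\fg\subset\fk$. We obtain a Lie bialgebra
$$\fg\oplus\fk^*=(\fg\oplus\bar\fa^*)\oplus V.$$
Give $\fa=\fg\oplus\bar\fa^*$ degree $0$ and $V$ degree $1$. The bracket and the cobracket preserve degrees, so this is a semidirect Lie bialgebra $\fa\ltimes V$. It contains $\fg$ as a subbialgebra, and $\fg$ acts on $V$ in the given way. \qed

\subsection{Central extensions}

We return to the extensions considered in \cite{Z2}. No assumption is made on the cobracket of $\fz$, and $\fz$ need not act semisimply.

\begin{theorem}\label{th:central}
Let $\fg$ be a semisimple Lie bialgebra and $V$ a $\fg$-module. The following are equivalent.

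\noindent(a) For some finite-dimensional central $\fz$ and some extension of the action, $(\fg\oplus\fz)\ltimes V$ has a semidirect structure with $\fg$ as a subbialgebra.

\noindent(b) For some such $\fz$ and action, $(\fg\oplus\fz)\ltimes V$ has a Lie bialgebra structure of any kind with $\fg$ as a subbialgebra.

\noindent(c) $V=V_0\oplus V_+\oplus V_-$, where the factors of nonzero level kill $V_0$, and each of $V_+$ and $V_-$ is a direct sum of modules (B1) and (B2) with pairwise disjoint supports.
\end{theorem}

\begin{proof}
Proposition \ref{pr:exist} shows that (c) implies (a), and (a) clearly implies (b). Assume (b) and put $\fb=(\fg\oplus\fz)\ltimes V$. Then $\rad\fb=\fz\oplus V$ and $[\fb,\rad\fb]\subset V$. Decompose $D(\fb)$ as in Proposition \ref{pr:double}. Fix $\fs=\fs_j$, write its $r$-matrix $r$ as in \eqref{eq:BD}, and put $\fq=\pr_j(\fb)$ and $W_j=\pr_j(V)$.

\emph{Step 1: there is a parabolic $\fp$ with $[\fp,\fp]\subset\fq\subset\fp$.} In this step we may scale the form so that roots have positive squared length. The subbialgebra $\fq$ contains the left legs of $r$. These include $\fn_-$ and the space $\fh_1$ of left legs of $r_0$. Moreover $\fq$ is stable under $\mu\circ\delta=2\ad\rho$.

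Let $I=\{\alpha\in\Delta:(\fq,F_\alpha)\ne0\}$, and let $\fp$ be generated by $\fn_-$, $\fh$ and the $E_\alpha$ with $\alpha\in I$. Since $\fq^\perp$ is stable under $\fn_-$, it contains $F_\beta$ for every positive root $\beta\notin\ZZ I$. Thus $\fq\subset\fp$.

For $\alpha\in I$, choose an eigenvector $x=\sum c_\beta E_\beta\in\fq$ of $\ad\rho$ with $c_\alpha\ne0$. Then $\fq$ contains $[x,F_\alpha]=c_\alpha\alpha$. Any other root $\beta$ occurring in $x$ has $(\rho,\beta)=(\rho,\alpha)$. So it does not involve $\alpha$, and $(\alpha,\beta)\le0$. Decomposing $x$ under $\ad\alpha$ gives $E_\alpha\in\fq$. Hence $[\fp,\fp]\subset\fq$.

\emph{Step 2: $W_j$ is the nilradical $\fu$ of $\fp$.} No root $\beta$ vanishes on $\fh_1$, since $2(\beta\otimes\beta)(r_0)=(\beta,\beta)$. Hence
$$\fu=[\fh_1,\fu]\subset[\fq,\rad\fq]\subset W_j.$$
If $\fu=0$, then $\fq=\fs$ and its Abelian ideal $W_j$ is zero. Otherwise $\fu$ is Abelian, and a Levi subalgebra of $\fp$ acts faithfully on it. As $W_j$ centralizes $\fu$, we get $W_j=\fu$. In this case $\fp$ is a maximal parabolic, $\pr_j(\fg)$ is a maximal semisimple subalgebra of it, and $W_j$ is a simple $\fg$-module.

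The filtration \eqref{eq:filt} now shows that $V$ is isomorphic to the sum of a module $V_0$ as in (c) and some of the $W_j$ with nonempty support, each index $j$ being used at most once.

\emph{Step 3: a sign for each such $W_j$.} Apply Theorem \ref{th:hom} to $\pr_j:\fg\to\fs$. We have $\fl\ne\fs$, because $\pr_j(\fg)\ne\fs$. Since $\rk\pr_j(\fg)=\rk\fs-1$, it follows that $\pr_j(\fg)=[\fl,\fl]$. For $\fg_i$ in the support of $W_j$ we therefore have $\kappa_i\ne0$ and
\begin{equation}\label{eq:sign}
(\pr_jx,\pr_jy)=\frac{\epsilon_j}{2\kappa_i}(x,y)_i,\qquad x,y\in\fg_i.
\end{equation}
Here the form on the left is that of $D(\fb)$, the form $(\ ,\ )_i$ is the normalized one, and $\epsilon_j=\pm1$. If the support has two elements, then $\fs$ has type $A$ and the constant in \eqref{eq:sign} is the same for both. So they have the same level and give the same sign. Thus $W_j$ has type (B1) or (B2), and $\epsilon_j$ depends only on $j$.

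\emph{Step 4: if $j\ne k$ and $\fg_i$ lies in the supports of $W_j$ and $W_k$, then $\epsilon_j=-\epsilon_k$.} Take $0\ne x\in\fg_i$ and put
$$w=\epsilon_j\pr_j(x)-\epsilon_k\pr_k(x)\in D(\fb).$$
By \eqref{eq:sign}, $w$ is orthogonal to $\fg$. It is also orthogonal to $\rad\fb$, since $[\fq,\fq]\perp\rad\fq$ for every subalgebra $\fq$ of a simple Lie algebra. So $w\in\fb^\perp=\fb$. Consider the $\fg_i$-component of the class of $w$ in $\fb/\rad\fb=\fg$. Projecting to $\fs_j$ shows that it equals $\epsilon_jx$, and projecting to $\fs_k$ shows that it equals $-\epsilon_kx$.

Collecting the summands $W_j$ according to their signs gives (c).
\end{proof}

\section{Simple submodules of Lie bialgebras}\label{se:sub}

The same method applies to submodules that are not ideals. We say that a $\fg$-module \emph{occurs} if it is isomorphic to a submodule of a finite-dimensional Lie bialgebra containing $\fg$ as a subbialgebra.

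\begin{theorem}\label{th:sub}
(a) Let $\fg$ be reductive and coboundary. A simple module occurs as an Abelian subalgebra if and only if it is a summand of a basic module.

\noindent(b) Let $\fg$ be simple of nonzero level. Up to automorphisms of $\fg$, the nontrivial simple modules that occur are the adjoint module, the modules in \eqref{eq:list}, and
\begin{gather*}
(sl_2,S^3\CC^2),\quad (sl_4,V_{\omega_1+\omega_2}),\quad (sl_n,\Lambda^3\CC^n)\ (n=6,7,8),\quad (sp_{2n},\CC^{2n}),\\
(sp_6,V_{\omega_3}),\quad (so_7,\CC^8),\quad (so_{12},\CC^{32}),\quad (so_{14},\CC^{64}),\quad (E_7,\CC^{56}).
\end{gather*}
\end{theorem}

\begin{proof}
Let $V$ be a simple submodule that is not of type (B0). By Proposition \ref{pr:double} it projects injectively to some $\fs=\fs_j$. By Lemma \ref{le:deg} we may assume that $V\subset\fs_\nu$ for a single $\nu$. Both reductions preserve the condition $[V,V]=0$. If $\nu=0$, then $V$ projects onto some $\fl_j$, so it is an adjoint module and is not Abelian. We assume from now on that $\nu\ne0$.

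If the factors of $\fl^\nu$ are images of distinct factors of $\fg$, then $V=\fs_\nu$. Otherwise, by Theorem \ref{th:hom}, $\fl^\nu$ has two factors of the same type with the same root lengths. Inspection of the Dynkin diagrams leaves four possibilities, listed up to automorphisms of the factors:
$$\begin{array}{c|c|c}
\text{diagram}&\fl^\nu&\fs_\nu\\ \hline
A_{2n-1}&sl_n\oplus sl_n&\CC^n\boxtimes\CC^n\\
D_n\ (n\ge4)&sl_{n-2}\oplus sl_2\oplus sl_2&\CC^{n-2}\boxtimes\CC^2\boxtimes\CC^2\\
D_7&sl_4\oplus sl_4&\CC^4\boxtimes\Lambda^2\CC^4\\
E_6&sl_3\oplus sl_3\oplus sl_2&\CC^3\boxtimes\CC^3\boxtimes\CC^2
\end{array}$$

(a) Let $V$ be Abelian. If $\fs_\nu$ is Abelian, we are done by Lemma \ref{le:abelian}. Suppose that it is not, and let $v_+$ and $v_-$ be its highest and lowest weight vectors. The tensor $v_+\otimes v_-$ generates the $\fl$-module $\fs_\nu\otimes\fs_\nu$, so $[v_+,v_-]\ne0$. By Lemma \ref{le:extreme}, $v_+\notin V$.

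We are therefore in one of the last three rows, and $V$ is a constituent other than the one generated by $v_+$. Up to automorphisms, these constituents are $\CC^{n-2}$ for $D_n$, $\CC^4$ for $D_7$, and $\CC^3\boxtimes\CC^2$ or $\CC^2$ for $E_6$. They are all basic, the two levels in the last case being equal because $E_6$ is simply laced. The converse follows from the Main Theorem.

(b) All factors of $\fl^\nu$ are now isomorphic to $\fg$. If there is only one, then $V=\fs_\nu$ arises by deleting an end node. Apart from the modules in \eqref{eq:list}, this gives
\begin{itemize}
\item $(sp_{2n},\CC^{2n})$ from $C_{n+1}$, and $(sl_2,S^3\CC^2)$ from $G_2$;
\item $(sp_6,V_{\omega_3})$ and $(so_7,\CC^8)$ from $F_4$;
\item $(sl_n,\Lambda^3\CC^n)$ from $E_n$;
\item $(so_{12},\CC^{32})$ from $E_7$, and $(so_{14},\CC^{64})$ and $(E_7,\CC^{56})$ from $E_8$.
\end{itemize}
If there are several factors, the diagram is $A_{2n-1}$, $D_4$ or $D_7$. The only constituent not yet listed is $V_{\omega_1+\omega_2}\subset\CC^4\otimes\Lambda^2\CC^4$.

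Conversely, the adjoint module occurs in $\fg$ itself. In every other case let $\fs$ be the simple Lie algebra of the diagram in question, and embed $\fg$ diagonally in the corresponding Levi subalgebra. Scale the form of $\fs$ so that condition (b) of Theorem \ref{th:hom} holds. That theorem then makes $\fg$ a subbialgebra of $\fs$.
\end{proof}

\section{Examples}\label{se:ex}

\begin{example}
Give $sl_n$, $n\ge3$, a Belavin--Drinfeld structure. It is remarked in \cite{Z2} that Donin's quantization of $S(sl_n)$ \cite{Don} does not come from a semidirect Lie bialgebra. By Corollary \ref{cor:simple}, no extension of the acting Lie bialgebra makes the adjoint module semidirect. However, $sl_n\oplus\CC=\End(\CC^n)$ is extendable, with $\fa=sl_n\oplus sl_n\oplus\CC$ acting by left and right multiplication and by scalars. By Theorem \ref{th:central}, no central extension works for it. This example is an infinitesimal counterpart of the twist relating quantum matrices to the reflection equation algebra (see \cite{DM}).
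\end{example}

\begin{example}
Let $\fg$ be a sum of algebras $sl_{n_i}$ of the same nonzero level, indexed by the vertices of a finite graph without loops. Let $V$ be the sum of the modules $\CC^{n_i}\boxtimes\CC^{n_j}$ over the edges $\{i,j\}$. Then $V$ is always extendable. A central extension suffices exactly when the edges can be colored with two colors so that adjacent edges have different colors, that is, when every component of the graph is a path or an even cycle.
\end{example}

\begin{example}
By Theorem \ref{th:sub}, a finite-dimensional Lie bialgebra containing the standard $sl_2$ is a sum of simple $sl_2$-modules of dimension at most $4$. The bound is attained in $G_2$ and in $so_8$.
\end{example}

\end{document}
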